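# A short proof of the geometrical finiteness theorem in Hilbert geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of the theorem of Crampon and Marquis on geometrical finiteness in round Hilbert geometries, in the form corrected by Blayac and Marquis. Seen from a parabolic point, the domain is the epigraph of a convex function. The structure of uniformly bounded cusps follows from a growth estimate, applied once to this function and once to its Legendre transform. We also show that one clause of the corrected statement, concerning the dual limit set, has to be removed.

## 1. Introduction

Bowditch proved that the usual definitions of geometrical finiteness agree in hyperbolic geometry and in pinched negative curvature [Bo93, Bo95]. Crampon and Marquis [CM14] carried these definitions over to *round* domains, that is, properly convex open sets $\Omega\subset\mathbb P^d$ which are strictly convex with $C^1$ boundary. Their main theorem asserted that five conditions are equivalent. This is false, and Blayac and Marquis [BM1] replaced it by a system of implications, whose sharpness is studied in [BM2]. We give a shorter proof of the corrected theorem which uses none of the lemmas of those papers.

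### 1.1. Presentation of the results

Let $\Gamma$ be a discrete subgroup of $\mathrm{Aut}(\Omega)$, with limit set $\Lambda$, and let $C$ be the convex hull of $\Lambda$ in $\Omega$. We assume that $\Gamma$ is non-elementary, meaning $|\Lambda|>2$; see Remark 5.2 for the other groups.

A limit point is *conical* if a ray ending there returns at arbitrarily late times to a compact subset of $\Omega/\Gamma$. A point $p$ is *parabolic* if its stabiliser $\Gamma_p$ has limit set $\{p\}$. Projection from $p$ identifies $\partial\Omega\setminus\{p\}$ with an affine space, in which $\Lambda\setminus\{p\}$ has a closed convex hull $K_p$. The parabolic point $p$ is *bounded* if $\Gamma_p$ acts cocompactly on $\Lambda\setminus\{p\}$, and *uniformly bounded* if it acts cocompactly on $K_p$. In the latter case, a *standard region* at $p$ is a convex, open, $\Gamma_p$-invariant subset of $\overline\Omega\setminus\{p\}$ on whose complement $\Gamma_p$ acts cocompactly.

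Fix a Margulis constant $\varepsilon$, and let $\Gamma_\varepsilon(z)$ be generated by the elements moving $z\in\Omega$ by less than $\varepsilon$. The point $z$ is *thick* if this group is finite, *thin* otherwise, and *cuspidal* if its limit set is one point. The conditions are the following.

- **(gf)** Every limit point is conical or bounded parabolic.
- **(GF)** Every limit point is conical or uniformly bounded parabolic.
- **(HC)** (gf) holds, and the stabiliser of each parabolic point is conjugate into $\mathrm O_{d,1}(\mathbb R)$.
- **(TF)** There is an equivariant family of standard regions $R_p$, with disjoint closures, such that $\Gamma$ acts cocompactly on $\overline\Omega\setminus(\Lambda\cup\bigcup R_p)$.
- **(CU)** There is an equivariant family of horoballs $H_p$ centred at limit points, with disjoint closures, such that $\Gamma$ acts cocompactly on $C\setminus\bigcup H_p$.
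- **(PEC)** The thick part of $C/\Gamma$ is compact.
- **(PNC)** The non-cuspidal part of $C/\Gamma$ is compact.
- **(VF)$_R$** $\Gamma$ is finitely generated, and the $R$-neighbourhood of $C/\Gamma$ has finite volume.
- **(Hyp)** $(C,d_\Omega)$ is Gromov-hyperbolic.
- **(Gen)** $\Lambda$ spans $\mathbb P^d$.

**Theorem 1.1.** *For every $R>0$:*

1. (GF) & (Gen) $\Rightarrow$ (HC) $\Rightarrow$ (GF) $\Leftrightarrow$ (TF).
2. (gf) $\Leftrightarrow$ (PEC) $\Leftrightarrow$ (PNC) $\Leftrightarrow$ (CU).
3. (GF) $\Rightarrow$ (VF)$_R$ $\Rightarrow$ (gf).
4. (GF) $\Rightarrow$ (gf) & (Hyp).

*Moreover, under* (GF), *the quotient $\Omega/\Gamma$ is the interior of a compact orbifold with boundary, and $\Gamma$ is finitely presented.*

This is the theorem of [BM1], together with the tameness assertion of [CM14], up to two adjustments.

First, in [BM1] condition (Gen) may also be met by the limit set of the dual action. With that alternative the first implication is false.

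Second, [CM14, §7.3] describes standard regions in two ways: as intersections of half-spaces tangent to a horosphere, and as convex hulls of complements of *bands*. A band is a convex subset of $\partial\Omega\setminus\{p\}$, with non-empty interior, on which $\Gamma_p$ acts cocompactly. Our definition covers both. Bands need not exist under (GF), but when they exist they can be used in (TF) (Remark 5.1).

One example shows that both adjustments are needed.

**Proposition 1.2.** *There is a group acting on a round domain of $\mathbb P^4$ which satisfies* (GF), *whose dual limit set spans, and whose parabolic points have no band and have stabilisers not conjugate into $\mathrm O_{4,1}(\mathbb R)$.*

### 1.2. Other work on the subject

The hard part of the theorem is the description of uniformly bounded cusps. Cusps of maximal rank were shown to be hyperbolic in [CM14] and by Cooper, Long and Tillmann [CLT15]; general cusps are far more varied [Fl25]. The proof in [CM14] uses an induction on dimension, commutators of Jordan blocks and Socié-Méthou's characterisation of ellipsoids. The passage to lower rank in [BM1] adds a reduction to normal form in three cases. Proposition 3.3 replaces all of this.

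There are two other simplifications. We find a convex set inside each cuspidal component, so that one lemma handles horoballs, thin parts and standard regions. For hyperbolicity, an explicit affine projection replaces the Benzécri–Benoist renormalisation.

Several ideas are borrowed.

- The chart of §2.3 is that of [CLT15]. Algebraic hulls of cusp groups appear there and in [CM14].
- The reduction modulo lines in Proposition 3.3 and the separating hyperplanes of Lemma 4.4 come from [CM14].
- Polynomial coordinates for unipotent affine groups are classical [FGH81].
- Step 3 of Proposition 3.3 adapts a positivity argument of [BM1], and the packing estimate in §5.4 is theirs.
- Lemma 4.3 is a variant of a lemma of [BM1], which follows [BZ23]. The use of Dirichlet domains follows [Ro03] and [BM1].
- Proving hyperbolicity by degenerating triangles goes back to Benoist [Be04], and is also the method of [CM14, BM1].

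### 1.3. Plan of the article

Section 2 collects the background and Section 3 describes parabolic groups. Section 4 contains the cocompactness lemmas. Theorem 1.1 is proved in Sections 5 and 6, and Proposition 1.2 in Section 7.

## 2. Hilbert geometry

### 2.1. Distance and volume

We lift $\mathrm{Aut}(\Omega)$ to the matrices of determinant $\pm1$ preserving a cone over $\Omega$. We fix $o\in C$. For a group $G$ acting on $Y$, a subset is *$G$-bounded in $Y$* if it lies in $GQ$ for some compact $Q\subset Y$.

By strict convexity, the geodesics of $d_\Omega$ are the straight segments, and the following hold.

- **(S1)** If $z_n\to\xi\in\partial\Omega$ and $d_\Omega(z_n,z_n')$ is bounded, then $z'_n\to\xi$.
- **(S2)** If $z_n,z_n'$ have distinct limits in $\overline\Omega$, the segments $(z_n,z_n')$ eventually meet a fixed compact subset of $\Omega$.

If, in an affine chart, $[z,z']$ can be prolonged inside $\Omega$ by $\lambda$ times its length at both ends, the cross-ratio formula gives
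$$d_\Omega(z,z')\le\log(1+1/\lambda).\tag{1}$$

We quote two general results. The Margulis lemma [CM13, CLT15] says that for small $\varepsilon$, depending only on $d$, every $\Gamma_\varepsilon(z)$ is virtually nilpotent. The volume of a Hilbert ball of radius $r$ lies between two positive constants depending only on $r$ and $d$ [CV06, Theorem 12].

### 2.2. The action on the boundary

**Lemma 2.1.** *If $\gamma_no\to\xi\in\partial\Omega$ and $\gamma_n^{-1}o\to\eta$, then $\gamma_n\to\xi$ uniformly on compact subsets of $\overline\Omega\setminus\{\eta\}$.*

*Proof.* Let $z_n\to z\ne\eta$. By (S2), there is a bounded sequence $w_n\in(\gamma_n^{-1}o,z_n)$. By (S1), the points $\gamma_nw_n\in[o,\gamma_nz_n]$ tend to $\xi$. Hence so does $\gamma_nz_n$. ∎

So every subgroup of $\Gamma$ is a convergence group, and acts properly on the complement of its limit set in $\overline\Omega$. A non-elementary convergence group has perfect limit set, has no finite orbit, and contains a non-abelian free group [Tu94, §2]. Thus virtually nilpotent subgroups and stabilisers of finite sets are elementary.

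If a subgroup has exactly two limit points, each of its infinite subgroups acts cocompactly on the segment joining them. Both points are then conical. It also follows that *an elementary group and its infinite subgroups have the same limit set*.

### 2.3. The chart at a boundary point

For $p\in\partial\Omega$, write the affine chart $\mathbb P^d\setminus T_p\partial\Omega$ as $E\times\mathbb R$, with $p$ the upward vertical direction. Then
$$\Omega=\{(x,t):t>f(x)\},$$
where $f:E\to\mathbb R$ is strictly convex and $C^1$. It is defined on all of $E$ because $\partial\Omega$ is $C^1$ at $p$. It is superlinear, meaning $f(x)/|x|\to\infty$, because $T_p\partial\Omega$ meets $\overline\Omega$ only at $p$. In particular $df:E\to E^*$ is a homeomorphism. We identify $\partial\Omega\setminus\{p\}$ with $E$.

The *height* is $h(x,t)=t-f(x)$, and the horoballs at $p$ are the sets $\{h>c\}$ with $c>0$. Concavity of $h$ along chords gives
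$$h(z')\ge e^{-2d_\Omega(z,z')}h(z),\tag{2}$$
with equality when $z'$ is vertically below $z$. From (1) we get:

- **(S3)** For $x,x'$ in a compact subset of $E$, the distance between the points of height $s$ above $x$ and $x'$ tends uniformly to $0$ as $s\to\infty$.

## 3. On parabolic subgroups

In this section $p$ is a parabolic point, $P=\Gamma_p$, and we use the chart at $p$. The group $P$ acts properly on $E$.

### 3.1. The algebraic hull

**Lemma 3.1.** *The eigenvalues of the elements of $P$ have modulus $1$. These elements act by affine maps $(x,t)\mapsto(gx,t+a_g(x))$ preserving $h$. The group $P$ is finitely generated and has an element of infinite order with finite conjugacy class.*

*Moreover, $P$ is cocompact in a closed subgroup $G$ of its Zariski closure, and $G$ has a connected unipotent normal subgroup $U$ with $G/U$ compact.*

*Proof.* Let $g\in P$ have infinite order and eigenvalue $\alpha>0$ on $p$. For $v$ in the open cone, $\|g^n\|$ is comparable to $|g^nv|$. Since $[g^nv]\to p$, we have $|g^{n+1}v|/|g^nv|\to\alpha$. So $g$ has spectral radius $\alpha$, and likewise $g^{-1}$ has spectral radius $\alpha^{-1}$. All eigenvalues thus have modulus $\alpha$, and $\alpha=1$. The same conclusion is clear in finite order. Hence $P$ fixes a vector representing $p$ and a linear form defining $T_p\partial\Omega$. This gives the form of the action.

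By (S3) and the Margulis lemma, finitely generated subgroups of $P$ are virtually nilpotent. By the Tits alternative [Ti72], $P$ is virtually solvable. Discrete subgroups of connected solvable Lie groups are finitely generated [Ra72, Ch. III], so $P$ is finitely generated, hence virtually nilpotent.

Choose a torsion-free nilpotent normal subgroup $P_0$ of finite index, with Zariski-connected closure. Any non-trivial central element of $P_0$ has finite conjugacy class in $P$.

The Zariski closure of $P_0$ is the direct product of its unipotent part $U$ and its central semisimple part [Hu75, §19.2]. The semisimple parts of the elements of $P_0$ commute and have eigenvalues of modulus $1$, so they form a group with compact closure $T$. Their unipotent parts then form a discrete Zariski-dense subgroup of $U$, which is cocompact [Ra72, Theorem 2.1]. Take $G=PTU$. ∎

It follows that *a parabolic point is never conical*. Indeed, by (S3), the displacement of an element of infinite order tends to $0$ along a ray to $p$. On a $\Gamma$-bounded subset of $\Omega$, the displacements of elements of infinite order are bounded below.

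### 3.2. A growth estimate

**Lemma 3.2.** *Let $A$ be an affine space and $\varphi:A\to\mathbb R$ a convex superlinear function. Suppose that $G$ acts affinely on $A\times\mathbb R$, commuting with vertical translations, and that $U$ acts unipotently. Suppose that $P$ preserves the graph of $\varphi$ and acts properly and cocompactly on $A$.*

*Then $U$ is simply transitive on $A$, and preserves the graph of a polynomial $q$ with $\varphi-q$ bounded. Moreover $\varphi(x)\ge c|x|^2-c'$ for some $c,c'>0$.*

*Proof.* The group $G$, and hence $U$, acts properly and cocompactly on $A$. The action of $U$ is free, since $U$ has no non-trivial compact subgroup. As $A$ and $U$ are contractible, $A/U$ is a contractible closed manifold, hence a point.

Put the origin at the minimum of $\varphi$, and choose coordinates on $A$ in which $U$ is lower unitriangular. Let $X_i$ be the element of the Lie algebra of $U$ whose value at $0$ is the $i$-th basis vector. The $i$-th coordinate of
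$$\exp(s_1X_1)\cdots\exp(s_rX_r)\cdot0$$
is $s_i$ plus a polynomial in $s_1,\dots,s_{i-1}$. So this parametrisation of $A$ has a polynomial inverse, and the $U$-orbit of $(0,0)$ is the graph of a polynomial $q$. The function $t-\varphi(x)$ is $P$-invariant, hence bounded on each $G$-orbit. Thus $\varphi-q$ is bounded.

For $|v|=1$, write $q(sv)=\sum q_k(v)s^k$. By superlinearity and compactness of the sphere, $\sum_{k\ge2}|q_k(v)|\ge m>0$. All norms on the polynomials of degree at most $\deg q$ on $[0,1]$ are equivalent. Hence, for $s\ge1$,
$$ms^2\le\sum_k|q_k(v)|s^k\le c_1\max_{0\le\sigma\le s}|q(\sigma v)|\le c_1\varphi(sv)+c_2.$$
The last inequality holds because $\varphi$ increases along rays from $0$. ∎

### 3.3. Uniformly bounded parabolic points

**Proposition 3.3.** *Suppose that $P$ acts cocompactly on a non-empty closed convex set $K\subset E$, with affine hull $E'$. Then:*

1. *$K$ contains a $P$-invariant affine subspace $A$, of positive dimension, on which $P$ acts cocompactly.*
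2. *There is a quadratic polynomial $q$ on $E'$, with positive definite Hessian, such that $f-q$ is $P$-invariant on $E'$.*

*If $E'=E$, then $P$ is conjugate into $\mathrm O_{d,1}(\mathbb R)$.*

*Proof.* **Step 1: the subspace $A$.** Let $W$ be the space of directions of the lines contained in $K$, and $\pi:E'\to E'/W$ the projection. The closed convex set $K'=\pi(K)$ has non-empty interior and contains no line. So the volume of the Macbeath region $K'\cap(2y-K')$ is a locally bounded function of $y\in K'$. It is $P$-invariant, since all eigenvalues have modulus $1$, and is therefore bounded. An unbounded $K'$ would contain a half-cylinder, along whose axis this volume tends to infinity. So $K'$ is compact.

Consequently $P$ fixes the centroid of $K'$ and preserves a Euclidean metric on $E'/W$. So does $G$, and thus $U$ acts trivially on $E'/W$. Let $A$ be the fibre over the centroid. The action of $P$ on $A$ is proper and cocompact, and $\dim A\ge1$ because $P$ is infinite.

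**Step 2: $f$ is almost quadratic on $A$.** Lemma 3.2 applies to $f|_A$. It gives a polynomial $q_0$ with $f|_A-q_0$ bounded, and a quadratic lower bound.

It also applies to the Legendre transform $f^*$ of $f|_A$. Indeed, choose an origin in $A$. The group $G$ acts on the graphs of the affine functions $x\mapsto\langle\xi,x\rangle-\tau$, that is, on the pairs $(\xi,\tau)\in W^*\times\mathbb R$. The functions tangent to $f|_A$ form the graph of $f^*$, which is therefore $P$-invariant. The differential of $f|_A$ conjugates the actions of $P$ on $A$ and on $W^*$, so the latter is proper and cocompact.

We obtain $f^*(\xi)\ge c|\xi|^2-c'$, which means $f(x)\le|x|^2/4c+c'$ on $A$. Hence $q_0$ has degree two, with positive definite Hessian $\beta$. The linear parts of $U$ on $W$ are unipotent and preserve $\beta$, so they are trivial. Thus $U\simeq W$ acts on $A$ by translations.

**Step 3: extension to $E'$.** Each $w\in W$ generates a one-parameter subgroup of $U$, given on $E'\times\mathbb R$ by an affine vector field $(v_w(x),a_w(x))$. By Steps 1 and 2, $v_w$ takes values in $W$, is constant along $W$, and equals $w$ on $A$. Tangency to the graph of $q_0$ gives $da_w=\beta(w,\cdot)$ on $W$. Along the flow, the last coordinate is therefore
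$$t+s\,a_w(x)+\tfrac12s^2\beta(w,v_w(x)).$$
This is bounded below in $s$, since $h$ is bounded on $G$-orbits and $f$ is bounded below. So the affine function $x\mapsto\beta(w,v_w(x))$ is non-negative on all of $E'$, hence constant, equal to $\beta(w,w)$.

The vector fields commute, so $\beta(w,v_{w'}(x))$ is symmetric in $w,w'$. By polarisation it equals $\beta(w,w')$. Thus $v_w\equiv w$.

Take a $\beta$-orthonormal basis $(w_i)$ of $W$ and set
$$q_1=\tfrac12\sum_i a_{w_i}^2+|\pi(\cdot)|^2.$$
Its Hessian is positive definite, and $\partial_wq_1=a_w$. So $t-q_1(x)$ is $U$-invariant. Averaging over the compact group $G/U$ gives a $G$-invariant function $t-q(x)$, where $q$ has positive definite Hessian. Subtracting $h$ shows that $f-q$ is $P$-invariant.

If $E'=E$, the homogenisation of $q(x)-t$ is a $P$-invariant quadratic form of signature $(d,1)$. ∎

We record the form used later. Give $E'$ the invariant Euclidean metric defined by $q$, put the origin in $A$, and write $x=(a,b)\in W\oplus W^\perp$. The group $P$ acts cocompactly on each strip $\{|b|\le\rho\}$, and one such strip contains $K$. Hence
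$$f(a,b)=|a|^2+O(1+|a|)\quad\text{on each strip.}\tag{3}$$

## 4. Decomposition of the quotient

### 4.1. The thin part

For a thin point $z$, let $L(z)$ be the limit set of $\Gamma_\varepsilon(z)$. It has one or two points. It is locally constant, since $\Gamma_\varepsilon(z')\supset\Gamma_\varepsilon(z)$ for $z'$ near $z$. So the thin part is the disjoint union of the open sets $\Omega_\varepsilon(L)=\{z:L(z)=L\}$. This family is locally finite, because only finitely many elements move some point of a given compact set by less than $\varepsilon$.

**Lemma 4.1.** *The set $\Omega_\varepsilon(L)$ accumulates on $\partial\Omega$ only at points of $L$.*

*Proof.* Let $z_n\in\Omega_\varepsilon(L)$ tend to $\xi\in\partial\Omega\setminus L$. The stabiliser of $L$ contains $\Gamma_\varepsilon(z_n)$ and acts properly on $\overline\Omega\setminus L$. By (S1), for large $n$ the generators of $\Gamma_\varepsilon(z_n)$ lie in the stabiliser of $\xi$ in that group. This stabiliser is finite, a contradiction. ∎

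**Lemma 4.2.** *If $p$ is parabolic, there is a convex function $F:E\to\mathbb R$ such that $F-f$ is $\Gamma_p$-invariant and $\{t>F(x)\}\subset\Omega_\varepsilon(\{p\})$.*

*Proof.* By Lemma 3.1, there is a non-empty finite set $S\subset\Gamma_p$ of elements of infinite order, stable under inversion and under conjugation in $\Gamma_p$. Choose $\lambda$ with $\log(1+1/\lambda)<\varepsilon$, and set
$$O=\{z\in E\times\mathbb R:\ z+\lambda(z-gz)\in\Omega\ \text{ for all }g\in S\}.$$
This set is $\Gamma_p$-invariant. It is open and convex, being a finite intersection of affine preimages of $\Omega$.

Let $z\in O$ and $g\in S$. Applying $g$ to the condition for $g^{-1}$ gives $gz+\lambda(gz-z)\in\Omega$. So $z\in\Omega$, and $d_\Omega(z,gz)<\varepsilon$ by (1). Thus $O\subset\Omega_\varepsilon(\{p\})$.

Finally, $z-gz$ does not depend on $t$, so $O$ meets every vertical line in an upward half-line. Hence $O$ is the strict epigraph of a function $F$ as required. ∎

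### 4.2. Caps and standard regions

For an affine function $\ell$ on $E$, the *cap under $\ell$* is the compact set $\{f(x)\le t\le\ell(x)\}$.

**Lemma 4.3.** *Let $p$ be bounded parabolic, and let $F:E\to\mathbb R$ be convex with $F-f$ invariant under $\Gamma_p$. Consider the caps under functions $\ell\le F$ that contain a limit point. Their union is $\Gamma_p$-bounded in $\overline\Omega\setminus\{p\}$, and it contains $C\cap\{t\le F(x)\}$.*

*Proof.* The group $\Gamma_p$ permutes these caps, so we may move the limit point $\eta$ into a fixed compact subset of $E$. Then $\ell(\eta)\ge f(\eta)$, while $\ell\le F$ on the unit ball about $\eta$. So $\ell$ lies in a bounded set of affine functions. By superlinearity, the cap lies in a fixed compact set.

Now let $(x,t)\in C$ with $t\le F(x)$, and let $\ell$ support $F$ at $x$. The cap under $\ell$ contains $(x,t)$. Its complement in $\overline\Omega$ is convex, so it cannot contain all of $\Lambda$. ∎

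For $p$ bounded parabolic and $c>0$, let $\ell_\eta$ be the affine function tangent to $f$ at $\eta$, and put
$$R_p=\{(x,t)\in\overline\Omega\setminus\{p\}:\ t>\ell_\eta(x)+c\ \text{ for all }\eta\in\Lambda\setminus\{p\}\}.$$
Its complement is a union of caps as in Lemma 4.3, with $F=f+c$, and is the $\Gamma_p$-orbit of a compact set. So $R_p$ is open, convex and invariant, with cocompact complement. It contains the horoball $H_p=\{h>c\}$, and its closure meets $\Lambda$ only at $p$.

**Lemma 4.4.** *The regions $R_p$ can be chosen equivariantly, with disjoint closures.*

*Proof.* Take one point $p$ in each orbit, with $F$ as in Lemma 4.2. Choose $c$ larger than the supremum of $F-f$ on $\Lambda\setminus\{p\}$, and transport $R_p$ by $\Gamma$.

Let $p\neq p'$, and let $\phi,\phi'$ be linear forms, positive on the cone, defining the tangent hyperplanes at $p,p'$. The function $\theta=\phi'/\phi:\overline\Omega\to[0,\infty]$ is continuous, and increases from $0$ to $\infty$ along $[p',p]$. In the chart at $p$, it is a positive multiple of $t-\ell_{p'}(x)$. So $R_p\subset\{\theta>\theta(z)\}$, where $z$ is the point of $(p',p)$ on $\partial H_p$. Symmetrically, $R_{p'}\subset\{\theta<\theta(z')\}$.

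The rays $[z,p)$ and $[z',p')$ lie in the disjoint sets $\Omega_\varepsilon(\{p\})$ and $\Omega_\varepsilon(\{p'\})$. Hence $\theta(z')<\theta(z)$. ∎

### 4.3. Cocompactness

**Proposition 4.5.** *Assume* (gf). *Let $X$ be a closed $\Gamma$-invariant subset of $\overline\Omega\setminus\Lambda$. Suppose that, for each parabolic point $p$, it is $\Gamma_p$-bounded in $\overline\Omega\setminus\{p\}$. Then $\Gamma$ acts cocompactly on $X$.*

*Proof.* Let $D=\{z\in\Omega:d_\Omega(z,o)=d_\Omega(z,\Gamma o)\}$, with closure $\overline D$ in $\overline\Omega$. By the triangle inequality, $[o,z)\subset D$ for every $z\in\overline D$. We claim:

$(*)$ If $\gamma_no\to\xi\in\partial\Omega$ and $z_n\in\overline D$, then $\gamma_nz_n\to\xi$.

Otherwise, by (S2), a subsequence of the segments $\gamma_n[o,z_n)$ contains a bounded sequence $w_n$. Then $d_\Omega(w_n,\gamma_no)\le d_\Omega(w_n,o)$ is bounded, which is absurd.

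The translates of $D$ cover $\Omega$. By $(*)$, those of $\overline D$ are locally finite away from $\Lambda$, so they cover $\overline\Omega\setminus\Lambda$. It remains to show that no sequence $z_n\in X\cap\overline D$ converges to a point $p\in\Lambda$.

Suppose one does. Then $[o,p)\subset D$, so $p$ is not conical, hence is parabolic. Choose $g_n\in\Gamma_p$ with $g_nz_n$ in a compact subset of $\overline\Omega\setminus\{p\}$. The $g_n$ leave every finite set, so $g_no\to p$. This contradicts $(*)$. ∎

**Lemma 4.6.** *Let $\mathcal B$ be a locally finite $\Gamma$-invariant family of disjoint open subsets of $\Omega$, such that $\Gamma$ acts cocompactly on $C\setminus\bigcup\mathcal B$. Then:*

1. *A ray from $o$ to a non-conical limit point eventually stays in one member of $\mathcal B$.*
2. *The stabiliser of each $B\in\mathcal B$ acts cocompactly on $C\cap\partial B$.*

*Proof.* Write $C\setminus\bigcup\mathcal B\subset\Gamma Q$ with $Q\subset\Omega$ compact. The ray eventually leaves $\Gamma Q$, and connectedness gives the first assertion. For the second, $C\cap\partial B\subset\Gamma Q$, and only finitely many translates of $B$ have closure meeting $Q$. ∎

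## 5. Equivalent definitions of geometrical finiteness

### 5.1. Thick and non-cuspidal parts

*Proof of* (gf) $\Rightarrow$ (PNC) $\Rightarrow$ (PEC) *and* (gf) $\Rightarrow$ (CU). By Lemmas 4.2 and 4.3, Proposition 4.5 applies to the non-cuspidal part of $C$. The thick part is a closed subset of it. By Lemma 4.3 with $F=f+c$, the proposition also applies to $C\setminus\bigcup H_p$. The horoballs have disjoint closures by Lemma 4.4. ∎

*Proof of* (PEC) $\Rightarrow$ (gf). Apply Lemma 4.6 to the sets $\Omega_\varepsilon(L)$. By Lemma 4.1, a non-conical limit point $p$ belongs to some $L$. Then $L=\{p\}$ by §2.2, and $p$ is parabolic.

For $\eta\in\Lambda\setminus\{p\}$, the line $(\eta,p)$ starts outside $B=\Omega_\varepsilon(\{p\})$ and ends inside it, by Lemmas 4.1 and 4.2. So it meets $C\cap\partial B$, on which $\Gamma_p$ acts cocompactly. Projecting from $p$ shows that $p$ is bounded. ∎

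*Proof of* (CU) $\Rightarrow$ (gf). By (2), a horoball containing $z$ contains a unit ball centred at distance $1$ from $z$. So a disjoint family of horoballs is locally finite, and Lemma 4.6 applies. A non-conical limit point is therefore the centre $p$ of one of the horoballs. As above, $\Gamma_p$ acts cocompactly on $\Lambda\setminus\{p\}$.

Since $\Lambda$ is perfect, $\Gamma_p$ is infinite. It is elementary, and its limit set contains $p$. As $p$ is not conical, that limit set is $\{p\}$. ∎

Each $\partial H_p$ meets $C\setminus\bigcup H_p$. So local finiteness also shows that *under* (gf) *there are finitely many orbits of parabolic points*.

### 5.2. Cusp holonomy

*Proof of* (GF) & (Gen) $\Rightarrow$ (HC). Parabolic points are not conical, so they are uniformly bounded. By (Gen), $K_p$ spans $E$. Apply Proposition 3.3. ∎

*Proof of* (HC) $\Rightarrow$ (GF). Suppose $\Gamma_p$ preserves a Lorentzian form, and take distinct $g_n\in\Gamma_p$. By the Cartan decomposition, along a subsequence, $g_n/\|g_n\|$ tends to a map $v\mapsto\langle v,\eta\rangle\xi$ with $\xi,\eta$ isotropic. The maps $g_n^{-1}/\|g_n\|$ tend to its adjoint. Since $g_n^{\pm1}\to p$ on $\Omega$, both $\xi$ and $\eta$ represent $p$. The limit map preserves the closed cone, so $p^\perp$ supports $\Omega$ and equals $T_p\partial\Omega$.

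The form thus induces a $\Gamma_p$-invariant Euclidean metric on $E$. By Bieberbach's theorem [Rat06, §5.4], $\Gamma_p$ acts cocompactly on some affine subspace $A$. Since $p$ is bounded, $\Lambda\setminus\{p\}$ lies in a bounded neighbourhood of $A$. This neighbourhood is convex and $\Gamma_p$-bounded, so $p$ is uniformly bounded. ∎

### 5.3. Topological finiteness

*Proof of* (GF) $\Rightarrow$ (TF). The regions of Lemma 4.4 are standard, and Proposition 4.5 applies to $\overline\Omega\setminus(\Lambda\cup\bigcup R_p)$. The same holds for any equivariant family of smaller standard regions. ∎

*Proof of* (TF) $\Rightarrow$ (GF). Let $R_p$ be any regions as in (TF), and set
$$B_p=\{z\in\Omega:d_\Omega(z,\Omega\setminus R_p)>1\}.$$
Unit balls centred in different $B_p$ are disjoint, so this family is locally finite. Each $R_p$ contains a horoball, since $h$ is bounded on its complement; by (2), so does $B_p$.

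The closed $1$-neighbourhood $N$ of $C$ is closed in $\overline\Omega\setminus\Lambda$, by (S1). So $N\setminus\bigcup R_p$ is $\Gamma$-bounded in $\Omega$. Every point of $C\setminus\bigcup B_p$ is within distance $1$ of this set, so Lemma 4.6 applies.

A non-conical limit point $\xi$ is thus a limit of points of some $C\cap B_p$. Suppose $\xi\ne p$. By Lemma 2.1, $\xi$ is a limit of points of $\Gamma p\setminus\{p\}$, hence of points of $C\setminus B_p$. By convexity of $C$, it is then a limit of points of $C\cap\partial B_p$. But this set is $\Gamma_p$-bounded in $\Omega$, so it accumulates on $\partial\Omega$ only at $p$. Hence $\xi=p$, which is uniformly bounded, being the centre of a standard region. ∎

*Proof of tameness and finite presentation.* Assume (GF), and take the regions of Lemma 4.4.

They form a locally finite family in $\overline\Omega\setminus\Lambda$. To see this, take $z\in\Omega$ outside all of them, and let the points $\gamma_np$ be distinct. Multiplying $\gamma_n$ on the right by elements of $\Gamma_p$, we can keep $\gamma_n^{-1}z$ in a compact subset of $\overline\Omega\setminus\{p\}$. Its accumulation points lie in $\Lambda\setminus\{p\}$, hence outside $\overline{R_p}$. By Lemma 2.1, a subsequence of $\gamma_nR_p$ shrinks to a limit point. Local finiteness follows, since there are finitely many orbits of regions.

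Let $A$ and $W$ be given by Proposition 3.3 for $K_p$, and let $W^0\subset E^*$ be the annihilator of $W$. For each $x\in E$ there is a unique $a\in A$ with $df_x-df_a\in W^0$. The map
$$\overline\Omega\setminus\{p\}\longrightarrow A\times\big(W^0\times[0,\infty)\big),\qquad (x,t)\mapsto(a,\ df_x-df_a,\ h(x,t))$$
is a homeomorphism. Since $f\circ g-f$ is affine for $g\in\Gamma_p$, the group acts linearly on the fibres. So $\overline\Omega\setminus\{p\}$ is an equivariant bundle of half-spaces over $A$.

Choose an invariant smooth fibrewise Euclidean norm $\nu_p$. Its sublevel sets are $\Gamma_p$-cocompact. For $r_p$ large, $\{\nu_p\ge r_p-1\}\subset R_p$. Make these choices equivariantly, and remove the sets $\{\nu_p>r_p\}$ from $\overline\Omega\setminus\Lambda$. What remains is a manifold with boundary $X$, on which $\Gamma$ acts properly, and cocompactly by Proposition 4.5.

Compressing the radial half-lines $[r_p-1,\infty)$ onto $[r_p-1,r_p)$ gives an equivariant homeomorphism from $\Omega$ to the interior of $X$. So $\Omega/\Gamma$ is the interior of the compact orbifold $X/\Gamma$. As $X$ is simply connected, $\Gamma$ is finitely presented [BH99, I.8.10]. ∎

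**Remark 5.1.** By Proposition 3.3, a band exists only if $\Gamma_p$ is conjugate into $\mathrm O_{d,1}(\mathbb R)$. Conversely, assume (HC) and take $A$ as in §5.2. If $A=E$, the horoball $H_p$ is a standard region. Otherwise, a large Euclidean neighbourhood of $A$ is a band whose complement in $\partial\Omega\setminus\{p\}$ lies in $R_p$. The convex hull of this complement contains every point above the complement, as one sees using lines parallel to $A$. It therefore contains every sufficiently high point above the band. It is a standard region inside $R_p$, so (TF) holds with such regions too.

### 5.4. Volume

*Proof of* (GF) $\Rightarrow$ (VF)$_R$. We have just seen that $\Gamma$ is finitely generated. By (CU) and the finiteness of the number of cusps, it suffices to show that the $R$-neighbourhood of $C\cap H_p$ has finite volume modulo $P=\Gamma_p$.

Use the coordinates of (3) for $K=K_p$, and let $z_s$ be the point of height $s$ above $0\in A$. The set $C$ lies above $K_p$, on which $P$ acts cocompactly. By (S3) and the formula for vertical distances, the neighbourhood in question is covered by the $P$-translates of the balls $B(z_{2^n},\rho)$, $n\ge0$, for some $\rho$.

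By (3), there is $\kappa>0$ with the following property. If $s$ is large and $|g0|^2\le\kappa s$, then $[z_s,gz_s]$ can be prolonged in $\Omega$ by its own length at both ends. Then $d_\Omega(z_s,gz_s)\le\log2$. Since $P$ acts cocompactly by isometries on $A$ and $\dim A\geq1$, there are at least $\kappa'\sqrt s$ such elements $g$, with $\kappa'>0$.

Each of them maps $B(z_s,\rho)$ into $B(z_s,\rho+1)$, whose volume is bounded independently of $s$. So the image of $B(z_s,\rho)$ in $\Omega/P$ has volume $O(s^{-1/2})$. The sum over $s=2^n$ converges. ∎

*Proof of* (VF)$_R$ $\Rightarrow$ (gf). By Selberg's lemma, the finite subgroups of $\Gamma$ have order at most some $m$. Let $r=\min(R,\varepsilon/2)$. For a thick point $z\in C$, the ball $B(z,r)$ projects to $\Omega/\Gamma$ with multiplicity at most $m$. Its image lies in the $R$-neighbourhood of $C/\Gamma$ and has volume bounded below. So only finitely many such images can be pairwise disjoint. This gives (PEC), hence (gf). ∎

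**Remark 5.2.** For elementary groups, assertions 1–4 are degenerate. If $|\Lambda|$ is $0$ or $2$, there is no parabolic point and Proposition 4.5 applies to $\overline\Omega\setminus\Lambda$. If $\Lambda=\{p\}$, then $C$ is empty, (Gen) fails, and $\Gamma$ is finitely generated by Lemma 3.1. In that case (TF) holds with the region $R_p$ built from any orbit in $E$ in place of $\Lambda\setminus\{p\}$.

## 6. Gromov hyperbolicity

Clearly (GF) implies (gf), so one implication remains.

*Proof of* (GF) $\Rightarrow$ (Hyp). Suppose there are triangles $x_ny_nz_n$ in $C$ and points $u_n\in[x_n,y_n]$ whose distance to the other two sides tends to infinity. Use (CU), translate and pass to a subsequence. Then either $u_n$ converges in $\Omega$, or, in the chart at a fixed parabolic point $p$, it lies above a compact subset of $K_p$ with last coordinate $t_n\to\infty$.

In the first case, let $\sigma_n$ be the identity and $\Omega_\infty=\Omega$. In the second, use the coordinates of (3) and set
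$$\sigma_n(a,b,t)=\big(a/\sqrt{t_n},\ t/t_n\big),\qquad\Omega_\infty=\{t>|a|^2\}\subset W\times\mathbb R.$$
Projectively, this $\Omega_\infty$ is an ellipsoid. In both cases we claim:

1. $\sigma_n(u_n)$ converges to a point $u\in\Omega_\infty$.
2. Along subsequences, the images under $\sigma_n$ of segments of $C$ converge to possibly degenerate segments of $\overline{\Omega_\infty}$.
3. If $w_n\in C$ and $\sigma_n(w_n)\to w\in\Omega_\infty$, then $d_\Omega(u_n,w_n)$ is bounded.

Only the second case needs proof. There $u=(0,1)$. The maps $\sigma_n$ are affine, and (3) gives
$$\sigma_n(C)\subset\{t\ge(1-\delta_n)|a|^2-\delta_n\},\qquad\delta_n\to0.$$
These ellipsoids converge to $\overline{\Omega_\infty}$, which proves the second claim.

For the third, choose $\lambda>0$ such that $[u,w]$, prolonged by $\lambda$ times its length at both ends, stays in $\Omega_\infty$. Prolong $[u_n,w_n]$ in the same ratio. Its new endpoints lie above a fixed strip, and their images converge in $\Omega_\infty$. By (3) they lie in $\Omega$ for large $n$, and (1) bounds the distance.

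Now let $x,y,z\in\overline{\Omega_\infty}$ be subsequential limits of the images of the vertices. By the third claim, $[x,z]$ and $[z,y]$ miss $\Omega_\infty$. Strict convexity forces $x=z=y\in\partial\Omega_\infty$. This contradicts $u\in[x,y]$. ∎

Theorem 1.1 is proved.

## 7. A counterexample

This section is not used above. We deform the reducible example of [BM1] into a non-split extension.

*Proof of Proposition 1.2.* **The representation.** Let $\Gamma\subset\mathrm{SL}_2(\mathbb R)$ be a free group of rank $4$ uniformising a once-punctured surface of genus two, with peripheral element $g$. Let $\mathcal S$ be the space of symmetric $2\times2$ matrices and $\mathcal S^+$ the positive definite cone, so that $\mathbb P(\mathcal S^+)=\mathbb H^2$. Consider the actions on $V=\mathcal S\oplus\mathbb R^2$ of the form
$$\gamma(\xi,\eta)=(\gamma\xi\gamma^T,\ \gamma\eta+c_\gamma(\xi)).$$
The cocycles $c$ form a space of dimension $24$. The condition $c_g=0$ imposes at most $6$ linear equations, and the split extensions form a subspace of dimension at most $6$. So we can choose a non-split extension with $c_g=0$.

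The linear sections of $V\to\mathcal S$ form a flat affine bundle over the surface. It has a smooth section equal to $\xi\mapsto(\xi,0)$ in the cusp. This gives a smooth map $s:\mathcal S^+\to\mathbb R^2$, homogeneous of degree one, which has invariant graph and vanishes over a horoball fixed by $g$. For $k=1,2$, define invariant functions on $\mathcal S^+\times\mathbb R^2$ by
$$\Phi_k(\xi,\eta)=k\sqrt{\det\xi}-(\eta-s(\xi))^T\xi^{-1}(\eta-s(\xi)).$$

**Convexity.** Suppose first that $s=0$. The Hessian of $\sqrt{\det\xi}$ is negative definite modulo the direction $\xi$, and that of $\eta^T\xi^{-1}\eta$ is $2|\xi^{-1/2}(\dot\eta-\dot\xi\xi^{-1}\eta)|^2$. So the Hessian of $\Phi_k$ is negative definite modulo the radial direction.

In general, replace $(c,s)$ by $(\delta c,\delta s)$ with $\delta>0$ small. The property of the Hessians then holds throughout $\{\Phi_2\ge0\}$. Over the cusp nothing has changed, and over the rest of the surface it follows by compactness.

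The cone $\mathcal C_k=\{\Phi_k>0\}$ is connected. The pairs of its points joined by a segment inside it form an open set. They also form a closed set, because $\Phi_k$ is concave along any segment in $\{\Phi_k\ge0\}$. So $\mathcal C_k$ is convex. Its fibres over $\mathcal S^+$ are bounded, so its closure meets $\mathbb R^2$ only at $0$. Hence this closure contains no line and projects onto $\overline{\mathcal S^+}$.

**Roundness.** Over $\mathcal S^+$, the boundary of $\Omega'=\mathbb P(\mathcal C_2)$ is smooth, and it contains no segment by the property of the Hessian.

Let $\xi_0\in\partial\mathcal S^+$ be non-zero, and let $z_1\in\mathcal C_1$ lie above $\xi_1$. The fibres of $\mathcal C_1$ and $\mathcal C_2$ above $\xi_0+\tau\xi_1$ are concentric ellipses in the ratio $\sqrt2$, with axes of order $\tau^{1/4}$ and $\tau^{3/4}$ as $\tau\to0$. Since they shrink, $\overline{\mathcal C_2}$ has only one point $z_0$ above $\xi_0$, and $z_0\in\overline{\mathcal C_1}$. This proves strict convexity.

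A linear form supporting $\mathcal C_2$ at $z_0$ is $O(\tau)$ at the point $z_0+\tau z_1\in\mathcal C_1$. It is non-negative on a disc of radius of order $\tau^{3/4}$ about that point in the fibre. So it vanishes on $\mathbb R^2$, and defines the unique tangent plane to $\mathcal S^+$ at $\xi_0$. Thus $\Omega'$ is round, and so is its dual $\Omega\subset\mathbb P(V^*)$.

**Conclusion.** The invariant plane $\mathbb P(\mathcal S^*)$ meets $\Omega$ in a hyperbolic plane on which $\Gamma$ is a lattice. So $\Lambda$ is the boundary circle of this plane, each $K_p$ is a line, and (GF) holds.

The limit set in $\partial\Omega'$ projects onto $\partial\mathbb H^2$, so it spans an invariant subspace mapping onto $\mathcal S$. Since $\mathbb R^2$ is irreducible and the extension does not split, this subspace is $V$.

Finally, $g^2$ is unipotent with Jordan blocks of sizes $3$ and $2$. A non-trivial unipotent element of $\mathrm O_{4,1}(\mathbb R)$ has blocks of sizes $3,1,1$. So the cusp groups are not conjugate into $\mathrm O_{4,1}(\mathbb R)$, and by Proposition 3.3 they admit no band. ∎
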